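\documentclass{amsart}
\usepackage{amssymb}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\OO{{\mathcal O}}
\def\one{{\mathbf 1}}
\newcommand{\age}{\operatorname{age}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Components of the web of Calabi-Yau complete intersections]
{The web of Calabi-Yau complete intersections \\ in toric varieties has \\ doubly exponentially many components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in every dimension $n\ge30$ the Calabi-Yau complete intersections in toric varieties cannot be connected by geometric transitions, even through arbitrary Calabi-Yau varieties with canonical singularities. The Batyrev-Borisov complete intersections of dimension $n$ and of all codimensions meet $2^{2^{\Theta(n)}}$ connected components of the web. For the lower bound, we construct pencils of simply connected hypersurfaces, each of which is a whole component. For the upper bound, we connect every complete intersection to one of codimension at most $44n$.
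\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction.}

In \cite{b}, V.~Batyrev attached to a reflexive polytope $\Delta$ of dimension $d$ a family of Calabi-Yau hypersurfaces $Y_\Delta$ in the Gorenstein Fano toric variety $X_\Delta$. The construction was extended in \cite{bo,bb} to the complete intersections $Y_{\Delta_0,\dots,\Delta_k}$ of dimension $n=d-k-1$ given by nef-partitions $\Delta=\Delta_0+\cdots+\Delta_k$. Maximal projective crepant partial resolutions of these varieties are minimal models. They are smooth for $n\le3$ and have terminal singularities in general.

A geometric transition passes from one such minimal model to another by a birational contraction and a deformation. The idea that all Calabi-Yau threefolds might be joined in this way goes back to M.~Reid \cite{r1} (see also \cite{gr}). It was verified for complete intersections in products of projective spaces in \cite{gh2}, and for hypersurfaces in weighted projective spaces in \cite{acjm,cggk}. Reflexive polytopes of dimension at most $4$ are connected by inclusions (see \cite{ks}, and \cite{miu} for polygons), and the transitions between the corresponding threefolds were recently analyzed in \cite{agnt}. In \cite{m}, A.~Mavlyutov constructed transitions from hypersurfaces to complete intersections in every dimension. He regarded them as evidence that the whole web of Calabi-Yau complete intersections in toric varieties is connected.

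In this paper, we show that this web is disconnected, and we find how fast the number of its components grows. We allow as many transitions as possible: any birational map and any projective deformation between varieties with canonical singularities and trivial canonical class, toric or not. Denote by $c(n)$ the number of components of the resulting web which contain a generic irreducible Batyrev-Borisov complete intersection of dimension $n$. Our main result (Theorems~\ref{t:lower} and \ref{t:upper}) is that $c(n)>1$ for all $n\ge30$ and
\begin{equation}\label{e:main}
\frac{n}{289}-O(1)\ \le\ \log_2\log_2c(n)\ \le\ 45n+O(\log n).
\end{equation}

The lower bound comes from reflexive simplices $\Delta$ such that neither $\Delta$ nor $\Delta^*$ has lattice points other than the vertices and the origin. The hypersurfaces $Y_\Delta$ then form a pencil
$$Y_\psi:\qquad \sum_i x_i^{a_i}-\psi\prod_i x_i=0,\qquad\psi\in\CC,$$
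of the type studied by B.~Greene and M.~Plesser in \cite{gp}. We prove in Theorem~\ref{t:component} that this pencil is a whole component of the web. Every Calabi-Yau birational model, every small deformation, and every Calabi-Yau degeneration of its members is again a member. In particular, these simply connected varieties are not connected to any Calabi-Yau manifold.

To obtain doubly exponentially many such simplices, we need doubly exponentially large exponents $a_i$. The usual source of these is the Sylvester sequence (see \cite{n}), but the Sylvester simplices are full of lattice points. Passing to a sublattice removes lattice points from $\Delta$ at the cost of refining the lattice of $\Delta^*$. We remove them from both simplices at once by replacing each term of the sequence with a square array of coordinates. The rows of the array control $\Delta$, and its columns control $\Delta^*$.

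The difficulty in the upper bound is that the codimension is arbitrary. L.~Borisov and Z.~Li proved in \cite{bl}, without an explicit estimate, that the Batyrev-Borisov varieties of a given dimension are birationally bounded. They asked whether these varieties can be reduced to complete intersections of bounded codimension in toric varieties. Theorem~\ref{t:codim} gives such a reduction up to transitions, with a bound linear in $n$.

Our examples have terminal quotient singularities, as the minimal models in \cite{b,m} are allowed to. We do not decide whether the smooth Batyrev-Borisov varieties lie in one component, and we make no claim of disconnectedness for $n<30$.

The paper is arranged as follows. Section~\ref{s:simplex} constructs the reflexive simplices. Section~\ref{s:basic} defines the web and lists the results from the literature that we use. Section~\ref{s:def} finds all contractions and deformations of the hypersurfaces $Y_\psi$, and Section~\ref{s:degen} finds their degenerations and proves the lower bound. Section~\ref{s:ci} treats complete intersections and proves the upper bound. We end in Section~\ref{s:period} with the consequences for the main periods.

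\section{Combinatorics of reflexive simplices and finite groups.}\label{s:simplex}

In this section, we construct many reflexive simplices which, together with their duals, have the smallest possible number of lattice points.

Let $I$ be a finite set, and let $a_i\ge2$, $i\in I$, be integers. The group $\Gamma=\bigoplus_{i\in I}\ZZ/a_i$ has the perfect pairing
$$(u,v)=\sum_{i\in I}\frac{u_iv_i}{a_i}\in\QQ/\ZZ.$$
Denote by $\varepsilon_i$ the standard generators, and set $J=\sum_i\varepsilon_i$ and $\sigma(u)=(u,J)$. The {\it age} of $u\in\Gamma$ is the rational number $\age(u)=\sum_iu_i/a_i$, computed with the representatives $0\le u_i<a_i$. It is congruent to $\sigma(u)$ modulo $\ZZ$.

Suppose that $|I|=d+1$ and $\sum_i1/a_i=1$. For a subgroup $C$ with $J\in C\subset J^\perp$, put
$$M_C=\Bigl\{m\in\ZZ^I\mid \sum_i\frac{m_i}{a_i}=0,\ m\text{ maps into }C\Bigr\},\qquad
\Delta_C=\{m\in (M_C)_\RR\mid m_i\ge-1\ \forall\,i\}.$$
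Then $\Delta_C$ is a reflexive simplex with the vertices $a_i\varepsilon_i-J$. All reflexive simplices arise in this way (see \cite[Sec.~5.4]{b}). The preimages of $C$ and $C^\perp$ in $\ZZ^I$ are $M_C\oplus\ZZ J$ and $M_{C^\perp}\oplus\ZZ J$, and they are dual lattices for the form $\sum_iu_iv_i/a_i$. Hence $\Delta_C^*=\Delta_{C^\perp}$. The map $m\mapsto m+J$ identifies the lattice points of $\Delta_C$ other than its vertices with the elements of age $1$ in $C$.

\begin{defn}
A reflexive simplex is called {\it doubly terminal} if the vertices and the origin are the only lattice points in it and in its dual. For $\Delta_C$, this means that $J$ is the only element of age $1$ in $C$ and in $C^\perp$.
\end{defn}

\begin{lem}\label{l:support}
Let $\Delta_C$ be doubly terminal and $d\ge3$. Then every nonzero element of $C$ or $C^\perp$ has at least four nonzero coordinates. The group $C^\perp$ is larger than $\langle J\rangle$, and it is generated by $J$ and elements with at least two zero coordinates.
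\end{lem}

\begin{proof}
For a nonzero $u$ in $C$ or $C^\perp$, the positive integers $\age(u)$ and $\age(-u)$ add up to the number of nonzero coordinates. If this number is at most $3$, then $u=\pm J$, which is absurd.

Since $\sum_i1/a_i$ is an integer, some $a_i$ and $a_j$, $i\ne j$, have a common prime factor $p$. Then $(a_i/p)\varepsilon_i-(a_j/p)\varepsilon_j$ lies in $J^\perp\setminus C$, so $C^\perp\ne\langle J\rangle$.

Finally, let $u\in J^\perp$ annihilate all elements of $C^\perp$ with two zero coordinates. We must show that $u\in C$. For all $i\ne j$, we have $u\equiv u^{ij}\pmod C$ with $u^{ij}$ supported in $\{i,j\}$. By the first statement, $u^{ij}=u^{ik}$ for distinct $i,j,k$. This element is supported in $\{i\}$ and lies in $J^\perp$, so it is zero.
\end{proof}

The next two lemmas choose subgroups at random, as in the Gilbert-Varshamov bound of coding theory. We will use the following fact. If $D$ is a uniformly distributed free direct summand of rank $k$ in $(\ZZ/a)^s$ and $u$ has order $e$, then
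\begin{equation}\label{e:prob}
{\rm Prob}(u\in D)\le e^{k-s}.
\end{equation}
Indeed, ${\rm GL}_s(\ZZ/a)$ is transitive on the elements of order $e$, and their number is $e^s\prod_{p|e}(1-p^{-s})$.

\begin{lem}\label{l:head}
Let $\Gamma=(\ZZ/a)^h$ with $32\le h\le a\le1.01h$. There is a subgroup $D\subset J^\perp$ such that $0$ and $J$ are the only elements of age at most $1$ in $D+\langle J\rangle$ and in $D^\perp$.
\end{lem}

\begin{proof}
Both groups contain $J$, and the multiples of $J$ other than $0$ and $J$ have age greater than $1$. We may subtract from an element the multiple of $J$ given by its smallest coordinate. Thus, it suffices to exclude all $u\ne0$ which have a zero coordinate and age at most $1$. At most $\binom{h+e}{e}$ of them have order $e$.

Let $k=\lfloor(h-2)/2\rfloor$, and let $D$ be a random free summand of rank $k$ in $J^\perp\simeq(\ZZ/a)^{h-1}$. Then $D^\perp/\langle J\rangle$ is a random free summand of corank $k$ in $\Gamma/\langle J\rangle$. Since $u$ has a zero coordinate, it still has order $e$ in this quotient. So ${\rm Prob}(u\in D^\perp)\le e^{-k}$. For the same reason, $u-jJ$ has order $e$ for $e$ values of $j\in\ZZ/a$, and order at least $2e$ for the others. Since $h-1-k\ge k+1$ and $a\le2^{k+1}$, we get
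$${\rm Prob}(u\in D+\langle J\rangle)\le e\cdot e^{-k-1}+a(2e)^{-k-1}\le\tfrac32e^{-k}.$$
Hence, $D$ fails with probability at most $\frac52\sum T_e$, where $T_e=\binom{h+e}{e}e^{-(h-3)/2}$ and $e\ge2$ runs over the divisors of $a$.

The function $\log T_e=\sum_{i=1}^h\log(1+e/i)-\frac{h-3}2\log e$ is convex in $\log e$, and $a$ has at most $2\sqrt a$ divisors. So the probability of failure is at most $5\sqrt a\max(T_2,T_a)$. Using $\binom{h+a}{a}\le2^{2.01h}$, we find
$$5\sqrt a\,T_2\le5\sqrt{1.01h}\,\binom{h+2}{2}2^{-(h-3)/2},\qquad 5\sqrt a\,T_a\le5.1\,h^2(0.51)^{h/2}.$$
Both bounds decrease for $h\ge32$ and are less than $0.7$ at $h=32$.
\end{proof}

Now take a set $\Theta$ of $17$ elements, divided into parts $\Theta_1,\Theta_2,\Theta_3$ of sizes $4,6,7$. These sizes are chosen so that
\begin{equation}\label{e:467}
4k_1+6k_2+7k_3=17,\quad k_i\in\ZZ_{\ge0},\quad\text{implies}\quad k_1=k_2=k_3=1.
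\end{equation}
The set $\Omega=\Theta\times\Theta$ of $289$ elements has three {\it rows} $\Theta_i\times\Theta$ and three {\it columns} $\Theta\times\Theta_i$. Let $a$ be prime to $17$. Then $(\ZZ/a)^\Omega$ is the orthogonal direct sum of the span of $\one=(1,\dots,1)$ and the module $\Lambda$ of vectors with zero sum. For a subgroup $V\subset\Lambda$, denote by $V'$ its annihilator in $\Lambda$.

\begin{lem}\label{l:array}
Let $a$ be prime to $17$ and divisible by the prime $293$. There are at least $a$ subgroups $V\subset\Lambda$ with the following properties.
\begin{enumerate}
\item[(i)] The elements of $V$ have zero sum on every row, and the elements of $V'$ have zero sum on every column.
\item[(ii)] No nonzero element of $V+\langle\one\rangle$ is supported in one row, and no nonzero element of $V'+\langle\one\rangle$ is supported in one column.
\item[(iii)] If $u\in\ZZ_{\ge0}^\Omega$ has sum $289$ and maps into $V+\langle\one\rangle$ or $V'+\langle\one\rangle$, then $u=\one$.
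\end{enumerate}
\end{lem}

\begin{proof}
By the Chinese remainder theorem, we may work with a prime power $a=p^\nu$, $p\ne17$, and require (iii) only for $p=293$.

Let $S_0\subset\Lambda$ consist of the vectors which are constant on each column, and let $S_1\subset\Lambda$ consist of the vectors with zero row sums. These are free summands of ranks $2$ and $286$. We have $S_0\subset S_1$, because $\Omega$ is a product. Choose $V$ between them so that $V/S_0$ is a random free summand of rank $142$ in the free module $S_1/S_0$ of rank $284$. The transposition of $\Omega$ takes $S_0$ to $S_1'$ and $S_1$ to $S_0'$. Hence (i) holds, and $V'$ is distributed as the transpose of $V$.

Since $V+\langle\one\rangle$ and $V'+\langle\one\rangle$ are free summands, it suffices to check (ii) and (iii) modulo $p$. By (\ref{e:prob}), a vector modulo $p$ which is not constant on the columns lies in the reduction of $V+\langle\one\rangle$ with probability at most $p^{-142}$. This applies to the nonzero vectors supported in one row. There are fewer than $3p^{119}$ of them, so (ii) fails with probability at most $6p^{-23}$.

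For $p=293$, it also applies to the vectors $u\ne\one$ in (iii), by (\ref{e:467}) and since their entries are less than $293$. There are fewer than $2^{577}$ of them, so (iii) fails with probability at most $2^{578}\cdot293^{-142}<2^{-500}$. Thus at least half of the choices are good, and the number of all choices is at least $a^{142^2}\ge2a$.
\end{proof}

\begin{thm}\label{t:simplices}
Doubly terminal reflexive simplices exist in every dimension $d\ge31$. For all large $d$, there are exponents $(a_i)_{i\in I}$, $|I|=d+1$, for which $\Delta_C$ is doubly terminal for at least $2^{2^{d/289-O(1)}}$ groups $C$.
\end{thm}

\begin{proof}
For the first statement, apply Lemma~\ref{l:head} with $a=h=d+1$ and take $C=D+\langle J\rangle$.

For the second one, we first choose the exponents. Set $\ell=293$ and $t=\ell^2$. Since $t$ is prime to $17$, for large $d$ we can write
$$d+1=q(t-289)+289L,\qquad1\le q\le289,\quad L\ge2.$$
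Consider the Sylvester sequence $s_1=2$, $s_{j+1}=s_j^2-s_j+1$. Put $b_j=s_j$ for $j<L$ and $b_L=s_L-1=s_1\cdots s_{L-1}$. Then $\sum_j1/b_j=1$ and $b_L\ge2^{2^{L-2}}$. Modulo $17$, the sequence $s_j$ is $2,3,7,9,5,4,13,4,13,\dots$, so all $b_j$ are prime to $17$.

Let $I=H\sqcup T$, where $|H|=q(t-289)$ and $T=\Omega\times\{1,\dots,L\}$. We take the exponent $qt$ on $H$ and the exponent $tb_j$ on $\Omega\times\{j\}$. Accordingly, $\Gamma=\Gamma_H\oplus\Gamma_T$ and $J=(J_H,J_T)$. The ages of $J_H$ and $J_T$ are $1-289/t$ and $289/t$, so $\sum_i1/a_i=1$.

Next, we define the group. Choose $D\subset\Gamma_H$ by Lemma~\ref{l:head} and $V_j\subset(\ZZ/tb_j)^\Omega$ by Lemma~\ref{l:array}. Let
$$P=\Bigl\{\gamma\in\bigoplus_{j=1}^L\ZZ/tb_j\mid \ell\text{ divides every }\gamma_j,\ \sum_j\frac{\gamma_j}{tb_j}\in\ZZ\Bigr\},$$
$$K_H=D+\langle tJ_H\rangle,\qquad K_T=\{(v_j+\gamma_j\one)_j\mid v_j\in V_j,\ \gamma\in P\},$$
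and $C=(K_H\oplus K_T)+\langle J\rangle$. The character $\sigma$ vanishes on $K_H$ and $K_T$, so $J\in C\subset J^\perp$. Note also that $tJ_T\in K_T$.

The dual group has the same shape. Let $K_H'\subset\Gamma_H$ and $K_T'\subset\Gamma_T$ be the annihilators of $K_H+\langle J_H\rangle$ and $K_T+\langle J_T\rangle$. Then $tJ_T\in K_T'$. If $u=(u_H,u_T)\in C^\perp$, then $t\sigma(u_T)=0$. Since $\sigma(J_T)$ has order $t$, we can subtract a multiple of $J$ to get $\sigma(u_T)=\sigma(u_H)=0$. Hence
$$C^\perp=(K_H'\oplus K_T')+\langle J\rangle.$$
We claim that
\begin{equation}\label{e:dual}
K_T'\subset\{(v_j+\gamma_j\one)_j\mid v_j\in V_j',\ \gamma\in P\}.
\end{equation}
Write an element of $K'_T$ as $(v_j+\gamma_j\one)_j$, where $v_j$ has zero sum. Then $v_j\in V_j'$. As $289$ is invertible, $\gamma$ annihilates $P$ and $\sum_j\gamma_j/tb_j\in\ZZ$. By definition, $P$ is the annihilator of $(1,\dots,1)$ and the elements $\ell b_j\varepsilon_j$. So $\gamma_j=c+c_j\ell b_j$ for some integers $c,c_j$. Now $c/\ell^2+\sum_jc_j/\ell\in\ZZ$, whence $\ell$ divides $c$ and $\gamma\in P$.

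Let $u\in C$ have age $1$, and write $u\in cJ+(K_H\oplus K_T)$. By Lemma~\ref{l:head}, $u_H=0$ or $u_H=J_H$. Since $\sigma(u_H)=-289c/t$, we have $c\equiv0$ or $c\equiv1\pmod t$, respectively.

In the first case, $u_T\in K_T$. For every row $R$, property (i) and the definition of $P$ show that the restriction of $u$ to $R\times\{1,\dots,L\}$ has integral age. The three ages add up to $1$, so two of these restrictions vanish. Then $u=0$ by (ii), a contradiction.

In the second case, the components of $u_T$ are $u_j=v_j+(1+\gamma_j)\one$ with $v_j\in V_j$ and $\gamma\in P$. Let $E_j$ be the sum of the least nonnegative representatives of the coordinates of $u_j$. Then $E_j\equiv289\pmod{293}$, so $E_j\ge289$. On the other hand,
$$\sum_j\frac{E_j}{tb_j}=\age(u_T)=\frac{289}t=\sum_j\frac{289}{tb_j}.$$
Hence $E_j=289$ for all $j$, and (iii) gives $u=J$.

By (\ref{e:dual}) and $K_H'+\langle J_H\rangle\subset D^\perp$, the same argument with columns in place of rows applies to $C^\perp$. Thus $\Delta_C$ is doubly terminal.

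Finally, $V_L$ is the set of elements of $C$ which are supported in $\Omega\times\{L\}$ and have zero sum. So we have obtained at least $tb_L\ge2^{2^{L-2}}$ different groups, and $L=d/289-O(1)$.
\end{proof}

\section{Some basics from birational geometry.}\label{s:basic}

This section fixes the terminology and states the general results that we need. We work over $\CC$ and follow \cite{km} for singularities of pairs.

\begin{defn}\label{d:web}
A {\it Calabi-Yau variety} is a normal irreducible projective variety $Y$ with canonical singularities and $K_Y\sim0$. The {\it web} is the graph whose vertices are the isomorphism classes of Calabi-Yau varieties. Two vertices are joined if they are birational, or if they are fibers of a flat projective family of Calabi-Yau varieties over a connected scheme of finite type.
\end{defn}

We impose no condition on $H^i(Y,\OO_Y)$, so that more paths are available. A geometric transition is a path of two edges.

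\begin{thm}\label{t:reid}\cite[Sec.~4]{r2}
Let $G\subset{\rm SL}_n(\CC)$ be a finite diagonal group. Then $\CC^n/G$ is terminal if $\sum_i\theta_i\ge2$ for every $1\ne(e^{2\pi\sqrt{-1}\theta_i})_i\in G$, where $0\le\theta_i<1$.
\end{thm}

\begin{thm}\label{t:adj}\cite[5.50, 5.51]{km}, \cite{k}
Let $S$ be a reduced Cartier divisor on a normal Gorenstein variety $X$.
\begin{enumerate}
\item[(a)] The pair $(X,S)$ is plt near $S$ if and only if $S$ is normal and klt.
\item[(b)] The pair $(X,S)$ is lc near $S$ if and only if the normalization of $S$ with its conductor divisor is an lc pair.
\end{enumerate}
\end{thm}

\begin{thm}\label{t:ufd}\cite[XI, 3.14]{sga}, \cite[Cor.~10.3]{fo}
A positively graded complete intersection $\CC$-algebra which is regular in codimension at most $3$ is factorial.
\end{thm}

\begin{thm}\label{t:kur}\cite{gra}
A compact complex space has a semiuniversal deformation. The tangent space of its base is the space of first order deformations.
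\end{thm}

\begin{thm}\label{t:lz}\cite[Theorems 1 and 2]{lz}
A $d$-dimensional lattice polytope with exactly one interior lattice point is unimodularly equivalent to a polytope in a cube with side $d\cdot d!\cdot14^{d2^{d+1}}$.
\end{thm}

\section{Contractions and deformations of Calabi-Yau hypersurfaces.}\label{s:def}

In this section, we show that the hypersurfaces of a doubly terminal simplex have no other birational models and only the obvious deformations. Here and in the next section, $\Delta=\Delta_C$ is doubly terminal, $M=M_C$, and $n=d-1\ge4$.

By \cite{c}, $X_\Delta=(\CC^I\setminus0)/G$, where $G={\rm Hom}(\ZZ^I/M,\CC^*)$. Let $w_i={\rm lcm}_j(a_j)/a_i$. The group $G$ is generated by the subgroup $\CC^*$ acting with the weights $w_i$ and by $C^\perp$, where $u\in C^\perp$ acts by $x_i\mapsto e^{2\pi\sqrt{-1}u_i/a_i}x_i$. If $g\in G$ has a coordinate equal to $1$, then $g_i^{a_i}=\prod_jg_j=1$ for all $i$, so $g\in C^\perp$. Set
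$$F_\psi=\sum_ix_i^{a_i}-\psi\prod_ix_i,\qquad R_\psi=\CC[x_i\mid i\in I]/(F_\psi),$$
$$Z_\psi={\rm Spec}\,R_\psi,\qquad Y_\psi=(Z_\psi\setminus0)/G.$$
The monomials of $F_\psi$ are all the monomials of the anticanonical degree. So a generic $Y_\Delta$ becomes $Y_\psi$ after rescaling the coordinates.

Let $Z^\circ\subset Z_\psi$ be the open set where at most three coordinates vanish, and let $U=Z^\circ/G$. The complements of $Z^\circ$ in $Z_\psi$ and of $U$ in $Y_\psi$ have codimension $4$. By Lemma~\ref{l:support}, $G$ acts freely on $Z^\circ$.

\begin{pr}\label{p:basic}
For every $\psi\in\CC$, the variety $Y_\psi$ is a singular, simply connected Calabi-Yau variety with $\QQ$-factorial terminal singularities. Its class group is the rank one group $\ZZ^I/M$, and its Cox ring is $R_\psi$.
\end{pr}

\begin{proof}
At a singular point of $Z_\psi$, we have $a_ix_i^{a_i}=\psi\prod_jx_j$ for all $i$. Thus, the singular locus consists of the origin and finitely many $\CC^*$-orbits in the torus. Along these orbits, the Hessian of $F_\psi$ in logarithmic coordinates is a nonzero multiple of the matrix $(a_i\delta_{ij}-1)$, which has corank $1$. So $Y_\psi$ is normal and has only nodes in the torus, and these are terminal. By adjunction, $K_{Y_\psi}\sim0$.

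Any other point $z\in Z_\psi\setminus0$ is smooth. An element $u\ne0$ of its stabilizer lies in $C^\perp$ and has a zero coordinate, so $\age(u)\ge2$. It preserves $dF_\psi(z)$ and the tangent vector to the orbit. Hence, its nontrivial eigenvalues on a slice to the orbit in $Z_\psi$ are the same as on $\CC^I$. By Theorem~\ref{t:reid}, $Y_\psi$ is terminal. An element of $C^\perp$ with $u_i=u_j=0$ fixes the nonzero points of $Z_\psi$ on the $(x_i,x_j)$-plane. So nontrivial stabilizers occur by Lemma~\ref{l:support}, and $Y_\psi$ is singular.

The link of $0\in Z_\psi$ is simply connected by \cite[Theorem~5.2]{mil}. So is its quotient $(Z_\psi\setminus0)/\CC^*$ by the circle (see \cite[II.6.3]{br}). The variety $Y_\psi$ is a further quotient by the finite group $C^\perp/\langle J\rangle$, which is generated by elements with fixed points. It is therefore simply connected by \cite{ar}.

The ring $R_\psi$ is factorial by Theorem~\ref{t:ufd}, and its units are constant. Since $Z^\circ\to U$ is a principal $G$-bundle, $\Cl(Y_\psi)=\Cl(U)$ is the character group of $G$, and the Cox ring is $H^0(Z^\circ,\OO)=R_\psi$. The class group has rank one and contains an ample class, so $Y_\psi$ is $\QQ$-factorial.
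\end{proof}

\begin{pr}\label{p:bir}
A Calabi-Yau variety $Y'$ birational to $Y_\psi$ is isomorphic to $Y_\psi$.
\end{pr}

\begin{proof}
The generators of the two canonical sheaves are regular on a common resolution, so they give the same rational form $\omega$ up to a scalar. A prime divisor $E\subset Y'$ has $\ord_E\omega=0$. As $Y_\psi$ is terminal, $E$ is not exceptional over $Y_\psi$. We get a surjection $\Cl(Y_\psi)\to\Cl(Y')$ which kills the contracted divisors. Every prime divisor on $Y_\psi$ is ample, and $\Cl(Y')$ is infinite, so no divisor is contracted. Thus the varieties are isomorphic in codimension one. An ample divisor on $Y'$ corresponds to an ample divisor on $Y_\psi$ with the same section ring.
\end{proof}

The proof of the next statement uses the depth argument of M.~Schlessinger \cite{s}.

\begin{pr}\label{p:def}
All fibers of a sufficiently small deformation of $Y_\psi$ are isomorphic to members of the pencil.
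\end{pr}

\begin{proof}
Since $Y_\psi$ is normal, the structure sheaf of a first order deformation is the direct image of its restriction to $U$. So the deformation is determined by this restriction. The hypersurface $U$ lies in the smooth locus of $X_\Delta$, and we have exact sequences
$$H^0(U,{\mathcal N}_{U/X_\Delta})\to{\rm Ext}^1(\Omega^1_U,\OO_U)\to H^1(U,T_{X_\Delta}|_U),$$
$$0\to\OO_U\to\bigoplus_i\OO_U(D_i)\to T_{X_\Delta}|_U\to0,$$
where $D_i=\{x_i=0\}$. The affine variety $Z_\psi$ is Cohen-Macaulay, and $Z_\psi\setminus Z^\circ$ has codimension $4$. Hence $H^1(Z^\circ,\OO)=H^2(Z^\circ,\OO)=0$. The groups $H^1(U,\OO_U(D_i))$ and $H^2(U,\OO_U)$ are $G$-eigenspaces of these, so $H^1(U,T_{X_\Delta}|_U)=0$.

Consequently, every first order deformation is given by $F_\psi+\epsilon F$, where $F$ lies in the anticanonical degree of $R_\psi$. The polynomials $x_i\partial F_\psi/\partial x_i$ give trivial deformations, and modulo them $F$ is a multiple of $\prod_ix_i$.

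Thus, the map from the smooth germ $(\CC,\psi)$ to the base of the semiuniversal deformation (Theorem~\ref{t:kur}) is surjective on tangent spaces. It follows that this base is smooth and the map is a submersion.
\end{proof}

\section{Degenerations and components of the web.}\label{s:degen}

So far we have studied the varieties near a given $Y_\psi$. A family of members of the pencil could still have a limit outside of it, in particular at the large complex structure point $\psi=\infty$. We exclude this by the standard comparison of discrepancies which underlies the separatedness of moduli spaces (compare \cite{mm}). Denote by $Y_\infty$ the toric boundary of $X_\Delta$.

\begin{thm}\label{t:component}
Let $\Delta$ be a doubly terminal reflexive simplex of dimension at least $5$. Then the varieties $Y_\psi$, $\psi\in\CC$, form a whole connected component of the web.
\end{thm}

\begin{proof}
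They lie in one component by Proposition~\ref{p:basic}. By Proposition~\ref{p:bir}, it remains to consider a family ${\mathcal X}\to T$ as in Definition~\ref{d:web} with one fiber in the pencil, and to show that every fiber is in the pencil. We may assume that $T$ is a smooth connected curve.

By Proposition~\ref{p:def}, uncountably many fibers are in the pencil. The scheme of isomorphisms ${\mathcal X}_t\simeq Y_\psi$ over $T\times\CC$ is a countable union of schemes of finite type, so it contains a curve dominating $T$. Replace $T$ by its normalization in the function field of this curve. We get a morphism $\psi:T\to\PP^1$ such that the pullback ${\mathcal Y}\to T$ of the pencil is isomorphic to $\mathcal X$ over a dense open subset of $T$.

Fix $0\in T$ with a local parameter $s$, and shrink $T$ so that the families are isomorphic over $T\setminus0$. Both total spaces are normal and Gorenstein. By Theorem~\ref{t:adj}(a), the pair $({\mathcal X},{\mathcal X}_0)$ is plt, and so is $({\mathcal Y},{\mathcal Y}_0)$ if $\psi(0)\ne\infty$. The toric pair $(X_\Delta,Y_\infty)$ is lc. Applying Theorem~\ref{t:adj}(b) in both directions, we see that $({\mathcal Y},{\mathcal Y}_0)$ is lc also for $\psi(0)=\infty$.

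The relative canonical sheaves of $\mathcal X$ and $\mathcal Y$ are trivial on the fibers. After shrinking $T$, they have generators $\omega$ and $\omega'$ with $\omega=s^k\omega'$ for some $k\in\ZZ$. For a divisorial valuation $E$ over $0$, the log discrepancies of the two pairs are
$$A_{\mathcal X}(E)=1+\ord_E\Bigl(\omega\wedge\frac{ds}s\Bigr),\qquad A_{\mathcal Y}(E)=1+\ord_E\Bigl(\omega'\wedge\frac{ds}s\Bigr).$$
They are nonnegative and satisfy $A_{\mathcal X}(E)=A_{\mathcal Y}(E)+k\ord_E(s)$. Taking $E={\mathcal X}_0$, we get $k\le0$. Taking for $E$ a component of ${\mathcal Y}_0$, we get $k\ge0$.

So every component of ${\mathcal Y}_0$ has $A_{\mathcal X}=0$. Since $({\mathcal X},{\mathcal X}_0)$ is plt, each of them defines the same valuation as ${\mathcal X}_0$. Therefore ${\mathcal Y}_0$ is irreducible, $\psi(0)\ne\infty$, and ${\mathcal X}_0$ is birational to $Y_{\psi(0)}$. Now apply Proposition~\ref{p:bir}.
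\end{proof}

\begin{thm}\label{t:lower}
For every $n\ge30$, there is a reflexive simplex $\Delta$ of dimension $n+1$ such that $Y_\Delta$ is a simply connected minimal Calabi-Yau variety whose component of the web contains no smooth variety. For large $n$, there are at least $2^{2^{n/289-O(1)}}$ such components.
\end{thm}

\begin{proof}
The first statement follows from Theorems~\ref{t:simplices} and \ref{t:component} and Proposition~\ref{p:basic}.

Suppose that two groups $C_1,C_2$ from the second part of Theorem~\ref{t:simplices} give the same component. Then two members of their pencils are isomorphic. Since $F_\psi$ has no linear terms, the $x_i$ are minimal homogeneous generators of the Cox ring. Their degrees, with multiplicities, are therefore determined by the variety. The lattice of relations among these degrees is $M_C$. So a permutation of $I$ takes $M_{C_1}$ to $M_{C_2}$. It preserves the hyperplane $\sum_im_i/a_i=0$, hence the exponents, and it takes $C_1$ to $C_2$. Thus, one component comes from at most $(n+2)!$ groups, and this factor is absorbed in the $O(1)$.
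\end{proof}

In particular, $Y_\Delta$ is not connected to the smooth hypersurface of degree $n+2$ in $\PP^{n+1}$, so $c(n)>1$ for $n\ge30$.

\section{Transitions and codimension of Calabi-Yau complete intersections.}\label{s:ci}

In this section, we prove the upper bound in (\ref{e:main}). We need to remove monomials and rays freely, so we relax the notion of a nef-partition. Similar generalizations appear in \cite{m2,acg}. Let $M$ and $N$ be dual lattices of rank $d=n+r$, where $n,r\ge1$.

\begin{defn}
A {\it system} $(A,B)$ of codimension $r$ consists of finite sets $A_1,\dots,A_r\subset M$, each containing $0$, and $B_1,\dots,B_r\subset N\setminus0$ such that $\langle A_i,B_j\rangle\ge-\delta_{ij}$ for all $i,j$, and such that the unions $A$ and $B$ positively span $M_\RR$ and $N_\RR$. Denote by $Z(A)$ the subvariety of ${\rm Spec}\,\CC[M]$ given by generic Laurent polynomials $f_1,\dots,f_r$ with the supports $A_1,\dots,A_r$. The system is called {\it irreducible} if $Z(A)$ is nonempty and irreducible.
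\end{defn}

Every $b\in B_j$ has a negative pairing with some $m\in A$. Then $m\in A_j$ and $\langle m,b\rangle=-1$. So the elements of $B$ are primitive, and the sets $B_j$ are disjoint. Likewise, every nonzero $m\in A_j$ has pairing $-1$ with an element of $B_j$. We call a system {\it saturated} if each $A_i$ contains all $m\in M$ such that $\langle m,B_j\rangle\ge-\delta_{ij}$ for all $j$.

A pair of dual nef-partitions gives a system, formed by the lattice points of the $\Delta_i$ and the nonzero vertices of the $\nabla_j$. In this case, $Z(A)$ is a dense open subset of the Batyrev-Borisov complete intersection.

\begin{pr}\label{p:system}
For an irreducible system, $Z(A)$ is birational to a Calabi-Yau complete intersection in a projective toric variety. Its component $[A]$ of the web depends only on the sets $A_i$. If $(A,B)$ and $(A',B)$ are systems with $A_i\subset A_i'$ for all $i$, and one of them is irreducible, then so is the other, and $[A]=[A']$.
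\end{pr}

\begin{proof}
Let $(A,B)$ be any system. Choose a projective simplicial fan whose rays are generated by $B$. Its toric variety is a quotient $X=W/G$ with finite stabilizers, where $W\subset\CC^B$ is open. The functions $F_i=f_i\prod_{b\in B_i}x_b$ are polynomials. Let $W_j\subset W$ be the subscheme $F_1=\cdots=F_j=0$, and let $Y=W_r/G$. Since $A$ positively spans and $0\in A_i$, we have
\begin{equation}\label{e:theta}
\theta(v):=-\sum_i\min\langle A_i,v\rangle\ge1\qquad\text{for }0\ne v\in N.
\end{equation}

We first show that $W_r$ is normal. Take a toric resolution $\pi:\widetilde W\to W$ such that $\pi^*{\rm div}F_i=H_i+E_i$, where $E_i\ge0$ is torus invariant and $H_i$ is a generic member of a free linear system. A toric divisor of $\widetilde W$ corresponds to a vector $u\in\ZZ_{\ge0}^B$ with $v=\sum_bu_bb\ne0$. Its coefficient in $K_{\widetilde W/W}$ is $\sum_bu_b-1$, and its coefficient in $\sum_iE_i$ is $\sum_bu_b-\theta(v)$. Hence $E=K_{\widetilde W/W}-\sum_iE_i$ is effective.

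By Bertini's theorem, $\widetilde W_j=H_1\cap\dots\cap H_j$ is smooth and transversal to the toric strata. We claim that $W_j$ is normal of codimension $j$ (or empty), and that $\widetilde W_j\to W_j$ is a resolution with the relative canonical divisor $(E+\sum_{i>j}E_i)|_{\widetilde W_j}$. If this holds for $j$, then
$$K_{\widetilde W_j}+\widetilde W_{j+1}=\pi^*(K_{W_j}+W_{j+1})+\Bigl(E+\sum_{i>j+1}E_i\Bigr)\Big|_{\widetilde W_j}.$$
The last term is effective and lies over the toric boundary, while every component of $\widetilde W_{j+1}$ meets the torus. Pushing forward, we see that the last term is exceptional and $W_{j+1}=\pi_*\widetilde W_{j+1}$. Thus $(W_j,W_{j+1})$ is plt, and $W_{j+1}$ is normal by Theorem~\ref{t:adj}(a). Adjunction completes the induction.

So $Y$ is a normal compactification of $Z(A)$. Consider on $Z(A)$ the form
$$\omega={\rm Res}\,\frac{d\log t_1\wedge\dots\wedge d\log t_d}{f_1\cdots f_r}.$$
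The closure of $Z(A)$ in a sufficiently fine toric resolution of $X$ is smooth, and $\omega$ has order $\theta(v)-1\ge0$ along the boundary divisor given by $v$. So $\omega$ is regular on every resolution of $Y$. Up to a scalar, its pullback to $W_r$ is the contraction of the generator ${\rm Res}(\bigwedge_bdx_b/F_1\cdots F_r)$ of the canonical sheaf with a basis of the Lie algebra of $G$. As the stabilizers are finite, this pullback does not vanish on the smooth locus of $W_r$. Hence ${\rm div}\,\omega=0$ on $Y$, and every connected component of $Y$ is a Calabi-Yau variety.

Finally, join generic coefficients for $A$ and generic coefficients for $A'$ by a line. Remove the finitely many other points of the line which are not generic for $A'$. The schemes $W_r$ over this curve are complete intersections of codimension $r$, so they form a flat family. Their quotients form a flat projective family with normal fibers, and the number of connected components in such a family is constant. This proves the last statement. The case $A=A'$ shows that $[A]$ does not depend on the coefficients.
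\end{proof}

There are two ways to eliminate an equation, and they are dual to each other.

\begin{lem}\label{l:reduce}
Let $(A,B)$ be an irreducible system of codimension $r\ge2$. Suppose that {\rm(a)} $A_j=\{0,m\}$, or {\rm(b)} $B_j=\{b\}$, for some $j$. Then $[A]=[\bar A]$ for an irreducible system $(\bar A,\bar B)$ of codimension $r-1$.
\end{lem}

\begin{proof}
(a) We have $m\ne0$, since $Z(A)\ne\emptyset$. So $B_j$ is nonempty and $\langle m,B_j\rangle=-1$. Take the lattices $M/\ZZ m$ and $N\cap m^\perp$. For $i\ne j$, let $\bar A_i$ be the image of $A_i$, and let $\bar B_i$ consist of the nonzero vectors $b'+\langle m,b'\rangle b$ with $b'\in B_i$ and $b\in B_j$. The inequalities hold because $\langle m,b'\rangle\ge0$ and $\langle A_i,b\rangle\ge0$ for $i\ne j$.

Clearly, $\bar A$ positively spans. Write $v\in m^\perp$ as a nonnegative combination $\sum_{b'\notin B_j}\lambda_{b'}b'+\mu\sum_{b\in B_j}\nu_bb$ with $\sum\nu_b=1$. Then $\mu=\sum\lambda_{b'}\langle m,b'\rangle$, and so $v=\sum\lambda_{b'}\nu_b(b'+\langle m,b'\rangle b)$. Hence $\bar B$ positively spans as well. The equation $f_j=0$ defines a translate of a subtorus, on which the remaining equations define $Z(\bar A)$.

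(b) By Proposition~\ref{p:system}, we may assume that the system is saturated. All nonzero $m\in A_j$ have $\langle m,b\rangle=-1$. Take the lattices $M\cap b^\perp$ and $N/\ZZ b$. For $i\ne j$, let $\bar A_i=A_i\cap b^\perp$, and let $\bar B_i$ consist of the nonzero images of the elements of $B_i$. If $m'\in A_i$ and $k=\langle m',b\rangle$, then by saturation
\begin{equation}\label{e:sat}
m'+m_1+\dots+m_k\in\bar A_i\qquad\text{for all }m_1,\dots,m_k\in A_j\setminus0.
\end{equation}
As in (a), it follows that $\bar A$ positively spans, so $(\bar A,\bar B)$ is a system.

In suitable coordinates $(\tau,y)$ on the torus, the equation $f_j=0$ reads $\tau=g(y)$, and $f_i=\sum_{k\ge0}\tau^kf_{i,k}(y)$ for $i\ne j$. By (\ref{e:sat}), the polynomials $\sum_kg^kf_{i,k}$ have supports in $\bar A_i$. For a fixed $g$, they are generic, because the $f_{i,0}$ are. Hence, $Z(A)$ is isomorphic to the dense open subset $g\ne0$ of $Z(\bar A)$.
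\end{proof}

The count in the next proof starts like that of P.~Green and T.~H\"ubsch \cite{gh1} for products of projective spaces. A rank estimate replaces the product structure.

\begin{thm}\label{t:codim}
Every component of the web which contains a generic irreducible Batyrev-Borisov complete intersection of dimension $n$ equals $[A]$ for an irreducible system of codimension $r\le44n$.
\end{thm}

\begin{proof}
Among the irreducible systems giving this component, choose one with minimal $r$, then with minimal $|B|$, and saturate it. Suppose that $r>44n$. No $B_j$ is empty, since otherwise $A_j=\{0\}$ and $Z(A)=\emptyset$. By Lemma~\ref{l:reduce}, we have $|B_j|\ge2$ and $|A_j|\ge3$ for all $j$. Also, no proper subset of $B$ positively spans $N_\RR$.

We begin by arranging most of $B$ in pairs. Let $\rho=|B|-d$, and let $w_b$ be the images of the basis vectors in the $\rho$-dimensional space $\RR^B/M_\RR$. Fix a relation $\sum_b\lambda_bb=0$ with all $\lambda_b>0$. It shows that the $w_b$ are nonzero and generate a strictly convex cone. By the minimality of $B$, for every $b$ there is $m\in M_\RR$ which is negative on $b$ and nonnegative on the rest of $B$. So each $w_b$ is a nonnegative combination of the others, and every extremal ray contains at least two of them.

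Choose $\rho$ linearly independent extremal rays and two elements of $B$ on each. We call these two elements {\it partners}. There remain $\kappa=d-\rho$ unpaired elements, and
$$0\le\sum_j(|B_j|-2)=d+\rho-2r=2n-\kappa.$$
Call an index $j$ {\it ordinary} if $B_j$ consists of two elements and both have partners. At most $2n$ indices are not ordinary, and their sets $B_j$ have at most $6n$ elements in total.

The linear relation between the vectors $w_b$ of two partners is an element of $M_\RR$ which vanishes on the rest of $B$. Its values on the two partners have opposite signs. These $\rho$ elements are linearly independent, and we call them the {\it pair relations}.

For an ordinary $j$, let $S_j$ consist of $B_j$ and the partners of its elements. Call $j$ {\it closed} if it is ordinary and $A_j$ vanishes on $B\setminus S_j$. We claim that at most $12n$ ordinary indices are not closed. Suppose the contrary. Each $S_j$ meets at most two others, so we can find $k>4n$ such indices with pairwise disjoint sets $S_j$. For each of them, choose $m_j\in A_j$ which does not vanish on $B\setminus S_j$. Consider the $k\times k$ matrix
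$$Q_{jl}=\varphi_l(m_j),\qquad\varphi_l(m)=\sum_{b\in S_l}\lambda_b\langle m,b\rangle.$$
The functionals $\varphi_l$ vanish on all pair relations, so ${\rm rank}\,Q\le\kappa\le2n$. On the other hand, $m_j$ is nonnegative outside of $S_j$, and
$$-Q_{jj}=\sum_{b\notin S_j}\lambda_b\langle m_j,b\rangle>0,\qquad -Q_{jj}\ge\sum_{l\ne j}Q_{jl}.$$
Dividing the rows by the diagonal entries, we obtain ${\rm Id}-\Pi$, where $\Pi$ is nonnegative with zero diagonal and row sums at most $1$. The eigenvalues of $\Pi$ lie in the unit disc and add up to $0$, so at most $k/2$ of them equal $1$. Thus ${\rm rank}\,Q\ge k/2>2n$. This contradiction proves the claim.

Altogether, at most $14n$ indices are not closed, and their sets $B_j$ have at most $30n$ elements. More than $30n$ indices are closed. Hence, there is a closed index $j_0$ such that the partners of both elements of $B_{j_0}$ also belong to sets with closed indices.

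Let us describe $A_j$ for a closed $j$, with $B_j=\{b,c\}$. If $b$ and $c$ were partners, then $A_j$ would lie on the line of their pair relation and would have points on both sides of $0$. Then $f_j=0$ would consist of at least two translates of one subtorus. The other equations are generic, so $Z(A)$ would meet all of these translates or none. This contradicts irreducibility.

So $b$ and $c$ have different pair relations $\alpha$ and $\gamma$, which we normalize by $\langle\alpha,b\rangle=\langle\gamma,c\rangle=-1$. As the two rays are linearly independent, every $m\in A_j$ has the form $x\alpha+y\gamma$. Pairing with $b$ and $c$ shows that $x$ and $y$ are integers not exceeding $1$. Pairing with their partners shows that $x,y\ge0$. Since $|A_j|\ge3$, we get $\alpha,\gamma\in M$, and by saturation
$$A_j=\{0,\alpha,\gamma,\alpha+\gamma\}.$$

Now let $j=j_0$. The same description applies to the indices which contain the partners of $b$ and $c$. It shows that negative multiples of $\alpha$ and of $\gamma$ occur in $\bigcup_{i\ne j}A_i$. Therefore, $A$ still positively spans if we replace $A_j$ by $\{0,\alpha+\gamma\}$. By Proposition~\ref{p:system} and Lemma~\ref{l:reduce}(a), this contradicts the minimality of $r$.
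\end{proof}

\begin{thm}\label{t:upper}
We have $\log_2\log_2c(n)\le45n+O(\log n)$.
\end{thm}

\begin{proof}
By Theorem~\ref{t:codim}, each component in question is $[A]$ for a system with $d\le45n$. By the theorem of Steinitz, a positively spanning set in $\RR^d$ contains a positively spanning subset of at most $2d$ elements. By Proposition~\ref{p:system}, we may assume that $A$ has at most $2d$ nonzero elements.

An interior lattice point of the convex hull of $A$ has pairing greater than $-1$ with all of $B$, so it is $0$. By Theorem~\ref{t:lz}, in a suitable basis $A\subset[-K,K]^d$, where $K=d\cdot d!\cdot14^{d2^{d+1}}$. For a given $d$, this leaves at most $(d(2K+1)^d)^{2d}=2^{2^{d+O(\log d)}}$ choices of the sets $A_i$. It remains to sum over $d\le45n$.
\end{proof}

\section{The main periods and mirror symmetry.}\label{s:period}

In \cite{m}, transitions are compared through the degenerations of the main periods. We finish by noting that these periods do not detect the components of the web.

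Let $m_i$ be the vertices of $\Delta_C$. Their relations are generated by $\sum_iw_im_i=0$. With $w=\sum_iw_i$, the Cauchy formula gives the main period
$$\frac1{(2\pi\sqrt{-1})^d}\int_{|t_1|=\dots=|t_d|=1}\frac{d\log t_1\wedge\dots\wedge d\log t_d}{1-\psi^{-1}\sum_it^{m_i}}=\sum_{k=0}^\infty\frac{(wk)!}{\prod_i(w_ik)!}\,\psi^{-wk}$$
for large $|\psi|$. This series depends on the exponents $a_i$, but not on $C$. So the doubly exponentially many components constructed in Theorem~\ref{t:lower} all have the same main period.

The Batyrev mirror of the pencil of $\Delta_C$ is the pencil of $\Delta_{C^\perp}$, which is again a whole component. This agrees with the prediction of D.~Morrison in \cite{mor} that mirror symmetry reverses geometric transitions: a family which admits no transition has a mirror which admits none.

\end{document}
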